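# Lossless Design of Mode-Independent $H_\infty$ Estimators for Discrete-Time Markov Jump Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $H_\infty$ estimation problem for discrete-time linear systems whose matrices jump according to an ergodic Markov chain that the estimator cannot observe. Necessary and sufficient design criteria have so far been available only for independent and identically distributed modes. We split the estimator into a part that acts on the latest $\nu+1$ measurements and a remainder whose state is almost independent of the current mode. This leads to a single linear matrix inequality of size $O(\nu)$, whose optimal value converges to the best gain achievable by time-invariant linear estimators of any order. The limit is reached at a finite $\nu$ for finitely dependent chains. For general ergodic chains and under a standard regularity condition, convergence is exponential, so that estimators of order $O(\log(1/\delta))$ are optimal up to $\delta$. Finally, we show by example that no finite order is optimal in general and that the exponent of this logarithm cannot be lowered.

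## 1. Introduction

Markov jump linear systems are a standard model for processes that are subject to random failures, packet losses or delays [1]. If the mode of the Markov chain is measured, then $H_\infty$ estimators can be designed in a lossless fashion by means of linear matrix inequalities (LMIs) [2]. In many applications the mode is unavailable, and one has to employ a single *mode-independent* estimator.

The latter problem was posed and treated in [3, 4] and subsequently, e.g., in [2, 5]. The resulting criteria fix the estimator's order and are only sufficient. Necessary and sufficient ones were obtained in [6], and for detector based estimators in [5], if the transition matrix has identical rows, i.e., in the Bernoulli case. As far as we know, it has remained open for all other chains how to determine the optimal gain by lossless LMIs and which estimator order is required.

We answer both questions for ergodic chains. For each integer $\nu\ge0$, we provide one LMI of size $O(\nu)$ with the following properties.

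- Its optimal value converges to the optimal gain for every mean square stable plant.
- It is exact if the chain forgets its initial state after $\nu+1$ steps. The Bernoulli case corresponds to $\nu=0$.
- For regular problems, its error decays exponentially in $\nu$. Hence, an LMI of size $O(\log(1/\delta))$ provides an estimator of order $O(\log(1/\delta))$ that is optimal up to $\delta$.

Conversely, we construct for every $m\in\mathbb N$ a regular problem with a third order plant for which this accuracy requires an order of at least $c(\log(1/\delta))^{m/(m+1)}-2$. In particular, every design with a fixed estimator order is conservative in general.

Several ingredients of our proofs are known. We append a shift register to the plant and design a time-invariant estimator from a dissipation inequality for the augmented system, as done in [7] for impulsive systems with deterministic dwell-times. Treating leading impulse response coefficients as decision variables is common in multi-objective control [8]. Stacking one copy of the state per mode goes back to [9], and our linearizing substitution is of the type introduced in [10]. The new steps are an averaged dissipation test and a correction of the storage function, which shows that this test loses only as much as the chain fails to mix.

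**Outline.** Section 2 contains the problem setting, the averaged test and an estimate of its conservatism. In Section 3, we convexify the test, state our main result and prove the lower bound on the order. Three auxiliary results are proved in the appendix.

**Notation.** $\mathbb S^n$ is the set of real symmetric $n\times n$ matrices and $|\cdot|$ is the Euclidean norm. We write $X[x]:=x^\top Xx$ and use $\mathrm{col}$ for stacking. For a family $X=(X_1,\dots,X_N)$ of matrices, we abbreviate $(P^kX)_i:=\sum_j(P^k)_{ij}X_j$ and $X_\pi:=\sum_j\pi_jX_j$.

## 2. Analysis

### 2.1. Problem Setting

Let $\theta$ be an irreducible and aperiodic Markov chain on $\{1,\dots,N\}$ with transition matrix $P=(p_{ij})$ and stationary distribution $\pi$. We measure its mixing by
$$
\varepsilon_\nu:=\max_{i,j}\left|\frac{(P^{\nu+1})_{ij}}{\pi_j}-1\right|,\qquad \nu\in\mathbb N_0 .
$$
This sequence decays exponentially. Throughout, we only consider $\nu$ with $\varepsilon_\nu<1$.

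Let $\mathcal F_t$ be generated by $\theta(0),\dots,\theta(t)$. We denote by $\ell_2$ the space of adapted sequences $d$ with $\|d\|^2:=\mathbb E\sum_{t\ge0}|d(t)|^2<\infty$, and we consider the plant
$$
\begin{pmatrix}x(t+1)\\ v(t)\\ y(t)\end{pmatrix}=
\begin{pmatrix}A_{\theta(t)}&B_{\theta(t)}\\ C^v_{\theta(t)}&D^v_{\theta(t)}\\ C^y_{\theta(t)}&D^y_{\theta(t)}\end{pmatrix}
\begin{pmatrix}x(t)\\ d(t)\end{pmatrix},\qquad x(0)=0. \tag{1}
$$
Here, $x(t)\in\mathbb R^n$ is the state, $d\in\ell_2$ is a disturbance, $y(t)\in\mathbb R^{n_y}$ is measured and $v$ is to be estimated.

We assume mean square stability. By [1, Chapter 3], this is equivalent to the existence of $L_i\succ0$ with $A_i^\top(PL)_iA_i\prec L_i$ for all $i$, and also to the exponential decay of $\mathbb E|x(t)|^2$ for $d=0$ and all initial conditions. The maps from $d$ to $x$, $v$ and $y$ are then bounded on $\ell_2$. The last two are denoted by $G_v$ and $G_y$.

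An *estimator* is a finite-dimensional linear time-invariant system $u=Ky$ with a Schur stable state matrix and zero initial state. We write $K(z)=\sum_{k\ge0}K_kz^{-k}$, and $\|K\|_\infty$ for its $H_\infty$ norm.

**Definition 2.1 (Gain and Regularity).**

- The gain $\gamma(K)$ is the $\ell_2$-induced norm of the map $G_v-KG_y$ from $d$ to $e:=v-u$, maximized over $\theta(0)$.
- The optimal gain $\gamma_{\rm opt}$ is the infimum of $\gamma(K)$ over all estimators of all orders.
- The problem is regular if there is some $\kappa>0$ with $\gamma_{\rm opt}=\inf\{\gamma(K):\|K\|_\infty\le\kappa\}$.

Regularity follows from the usual exclusion of zeros on the unit circle, imposed on the mean dynamics. These are the time-invariant system
$$
\bar x_j(t+1)=\sum_ip_{ij}\big(A_i\bar x_i(t)+\pi_iB_i\bar d_i(t)\big),\qquad
\begin{pmatrix}\bar v\\ \bar y\end{pmatrix}=\sum_i\begin{pmatrix}C^v_i\bar x_i+\pi_iD^v_i\bar d_i\\ C^y_i\bar x_i+\pi_iD^y_i\bar d_i\end{pmatrix} \tag{2}
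$$
with input $\bar d=\mathrm{col}(\bar d_1,\dots,\bar d_N)$ and transfer matrices $\bar G_v$, $\bar G_y$.

**Lemma 2.2.** *The problem is regular if $\bar G_y(z)$ has full row rank for all $|z|=1$. This holds if the measurement is noisy in at least one mode, in the sense that $B_iR=0$ and $D^y_iR=I$ for some $i$ and some matrix $R$.*

### 2.2. Recap of the Standard Performance Test

Fix $\nu$ and set $y(t):=0$ for $t<0$. We introduce the augmented state $\chi(t):=\mathrm{col}(x(t),y(t-1),\dots,y(t-\nu))$ of dimension $n_\chi:=n+\nu n_y$, as well as $s:=\mathrm{col}(\chi,d)$. The plant (1) determines matrices with
$$
\chi(t+1)=\mathcal A_{\theta(t)}s(t),\quad v(t)=\mathcal C_{\theta(t)}s(t),\quad
\mathrm{col}(y(t),\dots,y(t-\nu))=\mathcal Y_{\theta(t)}s(t),\quad y(t-\nu)=H_{\theta(t)}s(t).
$$
We describe estimators as
$$
\tau(t+1)=A_e\tau(t)+B_ey(t-\nu),\qquad u(t)=F\,\mathrm{col}(y(t),\dots,y(t-\nu))+C_e\tau(t) \tag{3}
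$$
with $\tau(0)=0$. This is no restriction. If $K$ has the realization $(A_K,B_K,C_K,D_K)$, one can take $F=(K_0,\dots,K_\nu)$ and $(A_e,B_e,C_e)=(A_K,B_K,C_KA_K^\nu)$.

For a family $V=(V_1,\dots,V_N)$ of quadratic forms in $(\chi,\tau)$ and for $s=\mathrm{col}(\chi,d)$, we define
$$
\begin{aligned}
\nabla_iV(s,\tau)&:=\sum_jp_{ij}V_j(\mathcal A_is,\,A_e\tau+B_eH_is)-V_i(\chi,\tau),\\
f_i(s,\tau)&:=\nabla_iV(s,\tau)+|(\mathcal C_i-F\mathcal Y_i)s-C_e\tau|^2-\gamma^2|d|^2 .
\end{aligned} \tag{4}
$$
The standard test, the bounded real lemma for jump systems [11], requires $f_i\le0$ for each $i$ separately. If $W_i$ denotes the block of $V_i$ that corresponds to $\tau$, then this test involves the $N$ products $W_iA_e$ with one common matrix $A_e$, which obstructs the usual linearization. Forcing such blocks, or related slack variables, to be mode-independent restores convexity, but is in general conservative.

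### 2.3. An Averaged Performance Test

The state $\tau(t)$ in (3) is determined at time $t-\nu-1$ and is hence almost independent of $\theta(t)$. This permits us to replace the $N$ inequalities of the standard test by their average, in which every mode has its own copy of $s$, but all modes share $\tau$.

**Theorem 2.3 (Averaged Performance Test).** *Suppose that there are quadratic forms*
$$
V_i(\chi,\tau)=X_i[\chi]+2\chi^\top U_i\tau+W[\tau]\quad\text{with}\quad W\succ0 \tag{5a}
$$
*such that*
$$
\sum_i\pi_if_i(s_i,\tau)+\varepsilon_\nu W[\tau]<0\quad\text{for all}\quad(s_1,\dots,s_N,\tau)\ne0. \tag{5b}
$$
*Then $A_e$ is Schur stable and the estimator (3) satisfies $\gamma(K)\le\gamma$.*

*Proof.* Note that $f_i(0,\tau)=W[A_e\tau]-W[\tau]+|C_e\tau|^2$. Taking all $s_i=0$ in (5b) thus yields $A_e^\top WA_e\prec W$, and $A_e$ is Schur stable.

Taking $\tau=0$ and only one nonzero $s_i$ shows that $f_i$ is strictly concave in $s$. Hence, $\hat f_i(\tau):=\max_sf_i(s,\tau)$ is a quadratic form. It satisfies
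$$
\hat f_i(\tau)+W[\tau]\ge0\qquad\text{and}\qquad\sum_i\pi_i\big(\hat f_i(\tau)+W[\tau]\big)\le(1-\varepsilon_\nu)W[\tau].
$$
Now let $d\in\ell_2$. For $t\le\nu$, we have $\tau(t)=0$ and $\hat f_{\theta(t)}(\tau(t))=0$. For $t>\nu$, the vector $\tau=\tau(t)$ is $\mathcal F_{t-\nu-1}$-measurable, and the conditional probability of $\theta(t)=i$ is at most $(1+\varepsilon_\nu)\pi_i$. Therefore,
$$
\mathbb E\big(\hat f_{\theta(t)}(\tau)\mid\mathcal F_{t-\nu-1}\big)\le(1+\varepsilon_\nu)\sum_i\pi_i\big(\hat f_i(\tau)+W[\tau]\big)-W[\tau]\le-\varepsilon_\nu^2W[\tau]\le0 .
$$
This gives $\mathbb Ef_{\theta(t)}(s(t),\tau(t))\le0$ for all $t$. By summation and the Markov property, we obtain
$$
\mathbb EV_{\theta(T)}(\chi(T),\tau(T))+\mathbb E\sum_{t<T}\big(|e(t)|^2-\gamma^2|d(t)|^2\big)\le0 .
$$
The first term vanishes for $T\to\infty$ since $\chi$ and $\tau$ belong to $\ell_2$. This proves the claim. ∎

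### 2.4. Conservatism of the Averaged Test

We now show that every estimator, after a slight damping, passes the test (5) at almost its true gain. We need two preparations, in which $c_1$ and $c_2$ only depend on the plant and on $P$.

**Lemma 2.4.** *There is some $c_1$ such that, for all estimators $K$ and all $r\in(0,1)$, the estimator $K^r(z):=\sum_kr^kK_kz^{-k}$ satisfies*
$$
\gamma(K^r)\le\gamma(K)+c_1(1+\|K\|_\infty)(1-r).
$$

**Lemma 2.5.** *There is some $c_2$ such that, for every $\nu$, there are quadratic forms $S_1,\dots,S_N$ in $\chi$ with*
$$
\nabla_iS(s)+|\mathcal Y_is|^2-c_2(\nu+1)|d|^2<0\quad\text{for all }s\ne0\text{ and all }i.
$$

**Theorem 2.6 (Converse of the Averaged Test).** *Let $K$ be an estimator with $\|K\|_\infty\le\kappa$ for some $\kappa>0$. Let $\eta\in(0,1)$ satisfy $\eta\ge2\varepsilon_\nu$ and suppose that*
$$
\gamma^2>\Big(\big(\gamma(K)+c_1(1+\kappa)\eta\big)^2+\eta\Big)\Big(1+12c_2\kappa^2\,\frac{(\nu+1)\varepsilon_\nu}{\eta^3}\Big). \tag{6}
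$$
*Then $K^{1-\eta}$ has a description (3) for which (5) is feasible.*

Let us stress that (6) involves neither the order nor the poles of $K$.

*Proof.* Set $r:=1-\eta$, $\gamma_1^2:=\gamma(K^r)^2+\eta$ and $\beta:=\gamma_1^2/\eta$. By (6) and Lemma 2.4, we can choose $\alpha$ and $\mu$ with
$$
\alpha>\frac{6\varepsilon_\nu\beta}{\eta},\qquad\mu:=\frac{2\alpha\kappa^2}{\eta},\qquad\gamma_1^2+\mu c_2(\nu+1)\le\gamma^2. \tag{7}
$$

*Realization:* We describe $K^r$ by (3) with $(A_e,B_e,C_e)=(rA_K,\,B_K,\,r^{\nu+1}C_KA_K^\nu)$ and remove the unobservable part of this triple. Then
$$
\Gamma[\tau]:=\sum_{k\ge0}|C_e(A_e/r)^k\tau|^2
$$
is finite and positive definite, and $\Gamma[A_e\tau]\le r^2\Gamma[\tau]$. Parseval's identity gives $\Gamma[B_ey]\le\sum_k|K_ky|^2\le\kappa^2|y|^2$. By the triangle inequality and convexity of the square, we infer
$$
\Gamma[A_e\tau+B_ey]\le\big(r\,\Gamma[\tau]^{1/2}+\kappa|y|\big)^2\le(1-\eta)\Gamma[\tau]+\frac{\kappa^2}{\eta}|y|^2. \tag{8}
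$$

*Available storage:* Following [12], let $V^a_i(\chi,\tau)$ be the supremum of $\|e\|^2-\gamma_1^2\|d\|^2$ over $d\in\ell_2$, if the interconnection starts in $(\chi,\tau)$ and $\theta(0)=i$. We have $e=Td+e_0$ with $\|T\|\le\gamma(K^r)$ and with a free response $e_0$ that is linear in $(\chi,\tau)$. Hence,
$$
V^a_i=\|e_0\|^2+\big\langle T^*e_0,(\gamma_1^2I-T^*T)^{-1}T^*e_0\big\rangle
$$
is a quadratic form with $0\le V_i^a\le\beta\|e_0\|^2$. For $\chi=0$, the free response is $e_0(t)=-C_eA_e^t\tau$. The matrices defined by $W_i[\tau]:=V^a_i(0,\tau)$ thus satisfy
$$
0\preceq W_i\preceq\beta\Gamma. \tag{9}
$$
Moreover, we can apply an arbitrary $d(0)$ and continue optimally for each value of $\theta(1)$. This shows
$$
\nabla_iV^a(s,\tau)+|(\mathcal C_i-F\mathcal Y_i)s-C_e\tau|^2-\gamma_1^2|d|^2\le0\quad\text{for all }i,s,\tau. \tag{10}
$$

*Removing the mode dependence of $W_i$:* For $k\ge0$, define
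$$
\Omega_{k,i}:=(P^kW)_i-W_\pi\qquad\text{and}\qquad M_{k,i}:=\Omega_{k,i}-A_e^\top\Omega_{k+1,i}A_e .
$$
We have $\sum_jp_{ij}\Omega_{k,j}=\Omega_{k+1,i}$ and $\sum_i\pi_i\Omega_{k,i}=0$, and the same identities hold for $M_{k,i}$.

Given $i$, $s$ and $\tau$, write $\mathcal Y_is=\mathrm{col}(y_0,y_{-1},\dots,y_{-\nu})$. We predict the estimator's state by
$$
\tau_0:=\tau\qquad\text{and}\qquad\tau_{k+1}:=A_e\tau_k+B_ey_{k-\nu}\quad\text{for }k=0,\dots,\nu .
$$
Since $y_{-1},\dots,y_{-\nu}$ are components of $\chi$, the vectors $\tau_0,\dots,\tau_\nu$ only depend on $(\chi,\tau)$. Therefore,
$$
\Phi_i(\chi,\tau):=\sum_{k=0}^{\nu-1}M_{k,i}[\tau_k]+\Omega_{\nu,i}[\tau_\nu]
$$
is a quadratic form in $(\chi,\tau)$. For $\chi=0$, we have $\tau_k=A_e^k\tau$, and the sum telescopes to
$$
\Phi_i(0,\tau)=(W_i-W_\pi)[\tau]. \tag{11}
$$
Passing from $(\chi,\tau)$ to its successor $(\mathcal A_is,A_e\tau+B_eH_is)$ replaces $\tau_k$ by $\tau_{k+1}$ for $k=0,\dots,\nu$. We conclude
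$$
\begin{aligned}
\nabla_i\Phi(s,\tau)&=M_{\nu,i}[\tau_\nu]-M_{0,i}[\tau]+\Omega_{\nu+1,i}[\tau_{\nu+1}]-\Omega_{\nu,i}[\tau_\nu]\\
&=-M_{0,i}[\tau]+\Omega_{\nu+1,i}[\tau_{\nu+1}]-\Omega_{\nu+1,i}[A_e\tau_\nu].
\end{aligned}
$$
The definition of $\varepsilon_\nu$ and (9) give $\pm\Omega_{\nu+1,i}\preceq\varepsilon_\nu W_\pi\preceq\varepsilon_\nu\beta\Gamma$. By iterating (8), both $\Gamma[\tau_{\nu+1}]$ and $\Gamma[A_e\tau_\nu]$ are at most $\Gamma[\tau]+(\kappa^2/\eta)|\mathcal Y_is|^2$. The term $M_{0,i}[\tau]$ is not small, but its average over $i$ vanishes because $\tau$ is common to all modes. With $\vartheta:=\sum_i\pi_i|\mathcal Y_is_i|^2$, we arrive at
$$
-\sum_i\pi_i\nabla_i\Phi(s_i,\tau)\le2\varepsilon_\nu\beta\Big(\Gamma[\tau]+\frac{\kappa^2}{\eta}\vartheta\Big). \tag{12}
$$

*Absorbing the error:* With $S_i$ from Lemma 2.5, we define
$$
V_i:=V^a_i-\Phi_i+\alpha\Gamma[\tau]+\mu S_i .
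$$
By (11), this is of the form (5a) with $W=W_\pi+\alpha\Gamma$, and $0\prec W\preceq(\beta+\alpha)\Gamma$. Due to (7), (8), (10) and (12), the left-hand side of (5b) is at most
$$
\big(3\varepsilon_\nu\beta-\alpha(\eta-\varepsilon_\nu)\big)\Gamma[\tau]+\frac{\kappa^2}{\eta}(2\varepsilon_\nu\beta+\alpha)\,\vartheta+\mu\sum_i\pi_i\big(\nabla_iS(s_i)-c_2(\nu+1)|d_i|^2\big).
$$
By (7) and $\varepsilon_\nu\le\eta/2$, the coefficient of $\Gamma[\tau]$ is negative and that of $\vartheta$ is at most $\mu$. Lemma 2.5 now yields (5b). ∎

## 3. Estimator Design

### 3.1. Problem Description

Our goal is to find estimators that pass the test (5) for the smallest possible $\gamma$. As it stands, this problem is nonconvex and the dimension of $\tau$ is unknown. Both difficulties disappear because $W$ does not depend on the mode.

Let $E_j\in\mathbb R^{n_\chi\times Nn_\chi}$ select the $j$-th of $N$ blocks. Our decision variables are $X_1,\dots,X_N\in\mathbb S^{n_\chi}$, $Z\in\mathbb S^{Nn_\chi}$ and matrices $\hat A,\hat B,\hat C,F$ of compatible dimensions. For $\omega=\mathrm{col}(s_1,\dots,s_N,\xi)$ with $s_i=\mathrm{col}(\chi_i,d_i)$ and $\xi\in\mathbb R^{Nn_\chi}$, we set
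$$
a_i:=\hat A\xi+\hat BH_is_i,\qquad b_i:=(\mathcal C_i-F\mathcal Y_i)s_i-\hat C\xi .
$$
We define a matrix $\mathcal R$ by $\mathcal R\omega:=\mathrm{col}(a_1,b_1,\dots,a_N,b_N)$ and a symmetric matrix $\mathcal Q$ by
$$
\mathcal Q[\omega]:=\sum_i\pi_i\Big((PX)_i[\mathcal A_is_i]-X_i[\chi_i]-2(\mathcal A_is_i)^\top(PE)_ia_i+2\chi_i^\top E_iZ\xi-\gamma^2|d_i|^2\Big)-(1-\varepsilon_\nu)Z[\xi].
$$
Both matrices are affine in the decision variables and in $\gamma^2$. Hence,
$$
\begin{pmatrix}\mathcal Q&\mathcal R^\top\\ \mathcal R&-\mathrm{diag}(\pi)^{-1}\otimes\mathrm{diag}(Z,I)\end{pmatrix}\prec0 \tag{13}
$$
is an LMI with $O(\nu)$ rows and $O(\nu^2)$ scalar variables for a fixed plant. We denote by $\gamma_\nu$ the infimum of all $\gamma>0$ for which it is feasible.

### 3.2. Main Synthesis Result

**Lemma 3.1.** *There exists an estimator (3) for which (5) is feasible if and only if the LMI (13) is feasible. In this case, one can choose*
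$$
(A_e,B_e,C_e):=(Z^{-1}\hat A,\;Z^{-1}\hat B,\;\hat C), \tag{14}
$$
*which results in an estimator of order at most $\nu n_y+N(n+\nu n_y)$.*

*Proof. Sufficiency:* By the Schur complement, (13) is equivalent to $Z\succ0$ and
$$
\mathcal Q[\omega]+\sum_i\pi_i\big(Z^{-1}[a_i]+|b_i|^2\big)<0\quad\text{for all }\omega\ne0 .
$$
This is exactly (5b) for the estimator (14) and the forms
$$
\hat V_j(\chi,\xi):=X_j[\chi]-2\chi^\top E_jZ\xi+Z[\xi].
$$

*Necessity:* Let (5) hold and put $U:=\mathrm{col}(U_1,\dots,U_N)$. We can append states $\tau'$ to $\tau$ by padding $A_e,B_e,C_e,U$ with zeros and replacing $W$ by $\mathrm{diag}(W,I)$. This only adds $-(1-\varepsilon_\nu)|\tau'|^2$ to the left-hand side of (5b). After a small perturbation, we can hence assume that $U$ has full row rank.

Then $Z:=UW^{-1}U^\top$ is positive definite and $L:=-W^{-1}U^\top$ has full column rank. From $UL=-Z$, $L^\top WL=Z$ and $W\succeq U^\top Z^{-1}U$, we obtain
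$$
V_j(\chi,L\xi)=\hat V_j(\chi,\xi)\qquad\text{and}\qquad V_j(\chi,\tau)\ge\hat V_j(\chi,-Z^{-1}U\tau).
$$
We insert $\tau=L\xi$ into (5b), use the identity for the current state and use the inequality for its successors. This yields (13) with $\hat A:=-UA_eL$, $\hat B:=-UB_e$ and $\hat C:=C_eL$. ∎

**Theorem 3.2 (Lossless Mode-Independent Design).** *Every solution of (13) provides, through (3) and (14), an estimator with $\gamma(K)\le\gamma$. Moreover, the following statements hold.*

(a) *We have $\gamma_\nu\ge\gamma_{\rm opt}$ and $\gamma_\nu\to\gamma_{\rm opt}$. Thus, an estimator with $\gamma(K)<\gamma$ exists if and only if $\gamma_\nu<\gamma$ for some $\nu$.*

(b) *If $P^{\nu+1}$ has identical rows, then $\gamma_\nu=\gamma_{\rm opt}$.*

(c) *If the problem is regular, then there is some $c$ with*
$$
\gamma_\nu^2\le\gamma_{\rm opt}^2+c\,\big((\nu+1)\varepsilon_\nu\big)^{1/4}
$$
*for all large $\nu$. Hence, for small $\delta>0$, one LMI of size $O(\log(1/\delta))$ provides an estimator of order $O(\log(1/\delta))$ with $\gamma(K)\le\gamma_{\rm opt}+\delta$.*

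*Proof.* The first claim and $\gamma_\nu\ge\gamma_{\rm opt}$ follow from Lemma 3.1 and Theorem 2.3. By Lemma 3.1 and Theorem 2.6, $\gamma_\nu^2$ is at most the right-hand side of (6) for all admissible $K$, $\kappa$ and $\eta$.

(a) Fix $K$ and $\eta$. Since $(\nu+1)\varepsilon_\nu\to0$, we can let $\nu\to\infty$ and then $\eta\to0$ to get $\limsup_\nu\gamma_\nu\le\gamma(K)$. It remains to take the infimum over $K$.

(b) Here $\varepsilon_\nu=0$. We let $\eta\to0$ for this fixed $\nu$ and take the infimum over $K$.

(c) By (b), we can assume $\varepsilon_\nu>0$. With $\kappa$ from Definition 2.1, the bound remains valid with $\gamma_{\rm opt}$ in place of $\gamma(K)$. For large $\nu$, the choice $\eta:=((\nu+1)\varepsilon_\nu)^{1/4}$ satisfies $2\varepsilon_\nu\le\eta<1$ and $(\nu+1)\varepsilon_\nu/\eta^3=\eta$. This gives the estimate. The last statement follows from the exponential decay of $\varepsilon_\nu$. ∎

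**Remark 3.3.**

(a) Statement (b) covers all systems whose matrices depend on a sliding window of $\nu+1$ independent and identically distributed variables with finitely many values. For $\nu=0$, this is the Bernoulli case, for which [6] provides optimal estimators of the plant's order.

(b) The proofs of Lemmas 2.2, 2.4 and 2.5 give $\kappa$, $c_1$ and $c_2$ constructively. Under the rank condition of Lemma 2.2, each value $\gamma_\nu$ therefore also provides a lower bound on $\gamma_{\rm opt}$ through (6).

### 3.3. Example: A Lower Bound on the Order

The linear minimum mean square estimator in [9] has order $Nn$. One might hence hope that some fixed order is sufficient for the $H_\infty$ problem as well. This is not the case.

**Theorem 3.4 (Required Estimator Order).** *For every $m\in\mathbb N$, there are a regular problem with $n=3$, $n_y=1$, $N=2^{m+1}$, $\gamma_{\rm opt}=1$ and a constant $c>0$ with the following properties. The optimal gain is not attained, and every estimator of order $n_e$ with $\gamma(K)\le1+\delta$, $\delta\in(0,1)$, satisfies*
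$$
n_e+2\ge c\,\big(\log(1/\delta)\big)^{m/(m+1)} .
$$

*Proof. Construction:* Let $\lambda_l$ be the reciprocal of the $l$-th prime. Let $\sigma_1,\dots,\sigma_m$ be independent Markov chains on $\{\pm1\}$, where $\sigma_l$ keeps its value with probability $(1+\lambda_l)/2$. Let $\zeta$ be a sequence of independent fair signs that is independent of $\sigma$. The chain $\theta:=(\sigma,\zeta)$ has a positive transition matrix. Put
$$
w(\sigma):=2+\frac1m\sum_l\sigma_l\in[1,3],\qquad g(\sigma):=\big(1-1/w(\sigma)\big)^{1/2}.
$$
With $\mathbf 1=(1,\dots,1)$ and constants $\rho_1,\rho_2>0$ to be chosen, we consider the mean square stable plant
$$
x_1^+=\rho_1\,1_{\{\sigma=-\mathbf 1\}}\,d_1,\qquad x_2^+=\rho_2\,1_{\{\sigma=\mathbf 1\}}\,d_1,\qquad x_3^+=\tfrac12(x_3+\zeta x_1),
$$
$$
y=\zeta(x_1+x_2),\qquad v=x_3+\zeta x_1+g(\sigma)d_2 ,
$$
where $x^+$ is the state at the next time.

*Computation of the gain:* For any $K$ with a summable impulse response, we have $e=\tilde e+g(\sigma)d_2$ with
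$$
\tilde e(t)=\sum_{k=0}^t\zeta(t-k)\big((2^{-k}-K_k)\,x_1(t-k)-K_k\,x_2(t-k)\big).
$$
Let $\gamma\ge1$. The pointwise maximum of $e^2-\gamma^2d_2^2$ over $d_2$ equals $w_\gamma(\sigma)\tilde e^2$ with $w_\gamma:=(1-g^2/\gamma^2)^{-1}$. Note that $w_1=w$.

All cross terms in $\mathbb E\,w_\gamma(\sigma(t))\tilde e(t)^2$ vanish. Indeed, $x_1x_2=0$ at equal times, and for different times the later sign $\zeta$ is independent of all other factors. With $w^\pm_{\gamma,k}:=\mathbb E(w_\gamma(\sigma(k+1))\mid\sigma(0)=\pm\mathbf 1)$ and
$$
J_1^\gamma(K):=\rho_1^2\sum_kw^-_{\gamma,k}(2^{-k}-K_k)^2,\qquad J_2^\gamma(K):=\rho_2^2\sum_kw^+_{\gamma,k}K_k^2,
$$
we get
$$
\mathbb E\sum_tw_\gamma(\sigma(t))\tilde e(t)^2=\mathbb E\sum_td_1(t)^2\big(1_{\{\sigma(t)=-\mathbf 1\}}J_1^\gamma(K)+1_{\{\sigma(t)=\mathbf 1\}}J_2^\gamma(K)\big).
$$
Hence, $\gamma(K)\le\gamma$ holds if and only if both $J_1^\gamma(K)$ and $J_2^\gamma(K)$ are at most $\gamma^2$.

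*The optimal impulse response:* We have $w^\pm_{1,k}=2\pm h_k$ with $h_k:=\frac1m\sum_l\lambda_l^{k+1}\in(0,\frac12]$. Define
$$
K^*_k:=2^{-k}\,\frac{3(2-h_k)}{8-2h_k}\in(0,2^{-k})
$$
and choose $\rho_1,\rho_2$ such that $J_1^1(K^*)=J_2^1(K^*)=1$. Then $\gamma(K^*)\le1$. The truncations of $K^*$ are estimators with $H_\infty$ norm at most $2$, and their gains converge to $\gamma(K^*)$. Thus, $\gamma_{\rm opt}\le1$.

With $\alpha_1:=3/\rho_1^2$ and $\alpha_2:=1/\rho_2^2$, completing the squares gives
$$
\alpha_1J_1^1(K)+\alpha_2J_2^1(K)=\alpha_1+\alpha_2+\sum_k(8-2h_k)(K_k-K_k^*)^2 .
$$
Suppose that $\gamma(K)\le\gamma:=1+\delta$ with $\delta\in[0,1)$. From $g^2\le2(1-g^2)$ we infer $w\le(2\gamma^2-1)w_\gamma$. Therefore, $J_l^1(K)\le\gamma^2(2\gamma^2-1)\le1+27\delta$ for $l=1,2$, and
$$
\sum_k(K_k-K^*_k)^2\le4(\alpha_1+\alpha_2)\,\delta. \tag{15}
$$

*A Hankel matrix estimate:* By the geometric series and the multinomial theorem,
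$$
\tfrac32\,2^{-k}-K_k^*=\frac34\,\frac{2^{-k}}{1-h_k/4}=\sum_{\mathbf j\in\mathbb N_0^m}b_{\mathbf j}\,z_{\mathbf j}^k,\qquad z_{\mathbf j}:=\frac12\prod_l\lambda_l^{j_l},\qquad b_{\mathbf j}\ge\frac34\prod_l\Big(\frac{\lambda_l}{4m}\Big)^{j_l}.
$$
Let $K$ have order $n_e$ and put $q:=n_e+2$. The $q\times q$ Hankel matrix with entries $\frac32\,2^{-k}-K_k$, where $k=i+j+1$ and $0\le i,j<q$, has rank at most $n_e+1$. Let $\varphi$ be a unit vector in its kernel and write $\varphi(z):=\sum_{i<q}\varphi_iz^i$.

We compare this matrix with the corresponding one for $K^*$. Every index $k$ occurs at most $q$ times, so (15) yields
$$
\sum_{\mathbf j}b_{\mathbf j}z_{\mathbf j}\,\varphi(z_{\mathbf j})^2\le2\sqrt{q(\alpha_1+\alpha_2)\delta}. \tag{16}
$$
Select $q$ different multi-indices with entries less than $\Lambda:=\lceil q^{1/m}\rceil$, and let $\lambda:=\prod_l\lambda_l$. By unique prime factorization, the selected nodes $z_{\mathbf j}$ are distinct. They are reciprocals of even integers not exceeding $2\lambda^{-\Lambda}$, so their mutual distances are at least $\Delta:=\lambda^{2\Lambda}/2$. They also satisfy $b_{\mathbf j}z_{\mathbf j}\ge\frac38\big(\lambda^2(4m)^{-m}\big)^\Lambda$.

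The absolute values of the coefficients of each Lagrange polynomial for these nodes sum to at most $(2/\Delta)^{q-1}$. Since $\sum_i|\varphi_i|\ge1$, one selected node satisfies $|\varphi(z_{\mathbf j})|\ge q^{-1}(\Delta/2)^{q-1}$. Inserting this into (16) shows
$$
\delta\ge\exp\big(-c'q^{1+1/m}\big)
$$
with a constant $c'>0$ that only depends on $m$. This is the claimed bound.

It also excludes $\delta=0$, so that no estimator satisfies $\gamma(K)\le1$. Hence, $\gamma_{\rm opt}=1$ is not attained, and the truncations of $K^*$ show regularity. ∎

## 4. Conclusions

We characterize the optimal mode-independent $H_\infty$ estimation gain for ergodic Markov jump linear systems by a sequence of LMIs. The sequence terminates for finitely dependent chains and converges exponentially for regular problems. The resulting logarithmic estimator order is optimal up to arbitrarily small changes of its exponent.

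Without regularity, we prove convergence but no rate. Our arguments also rely on mixing and do not cover periodic or reducible chains. Future work could address these cases, as well as estimators whose dynamics depend on the output of a mode detector.

## References

[1] O. L. V. Costa, M. D. Fragoso, R. P. Marques, *Discrete-Time Markov Jump Linear Systems*, Springer, 2005.

[2] A. P. C. Gonçalves, A. R. Fioravanti, J. C. Geromel, $H_\infty$ filtering of discrete-time Markov jump linear systems through linear matrix inequalities, IEEE Trans. Autom. Control 54 (2009) 1347–1351.

[3] C. E. de Souza, A mode-independent $H_\infty$ filter design for discrete-time Markovian jump linear systems, in: Proc. 42nd IEEE Conf. Decision and Control, 2003.

[4] C. E. de Souza, A. Trofino, K. A. Barbosa, Mode-independent $H_\infty$ filters for Markovian jump linear systems, IEEE Trans. Autom. Control 51 (2006) 1837–1841.

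[5] A. M. de Oliveira, O. L. V. Costa, $H_\infty$-filtering for Markov jump linear systems with partial information on the jump parameter, IFAC J. Syst. Control 1 (2017) 13–23.

[6] A. R. Fioravanti, A. P. C. Gonçalves, J. C. Geromel, Optimal $H_2$ and $H_\infty$ mode-independent filters for generalised Bernoulli jump systems, Int. J. Syst. Sci. 46 (2015) 405–417.

[7] T. Holicki, C. W. Scherer, IQC based analysis and estimator design for discrete-time systems affected by impulsive uncertainties, arXiv:2212.08837, 2022.

[8] C. W. Scherer, An efficient solution to multi-objective control problems with LMI objectives, Syst. Control Lett. 40 (2000) 43–57.

[9] O. L. V. Costa, Linear minimum mean square error estimation for discrete-time Markovian jump linear systems, IEEE Trans. Autom. Control 39 (1994) 1685–1689.

[10] C. Scherer, P. Gahinet, M. Chilali, Multiobjective output-feedback control via LMI optimization, IEEE Trans. Autom. Control 42 (1997) 896–911.

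[11] P. Seiler, R. Sengupta, A bounded real lemma for jump systems, IEEE Trans. Autom. Control 48 (2003) 1651–1654.

[12] J. C. Willems, Dissipative dynamical systems, Part I: General theory, Arch. Ration. Mech. Anal. 45 (1972) 321–351.

## Appendix A. Proofs of Auxiliary Results

*Proof of Lemma 2.2.* For zero input, (2) propagates the moments $\bar x_j(t)=\mathbb E(1_{\{\theta(t)=j\}}x(t))$. By mean square stability, its state matrix is hence Schur stable.

The bound $\|e\|\le\gamma(K)\|d\|$ remains valid if $\theta(0)$ is distributed according to $\pi$. For deterministic square summable $\bar d$ and $d(t):=\bar d_{\theta(t)}(t)$, we then have $\mathbb Ev=\bar G_v\bar d$, $\mathbb Ey=\bar G_y\bar d$ and $\|d\|\le\|\bar d\|$. Jensen's inequality gives $\|\bar G_v-K\bar G_y\|_\infty\le\gamma(K)$.

Let $\underline\sigma>0$ be the minimum of the smallest singular value of $\bar G_y(z)$ over $|z|=1$. Then every estimator with $\gamma(K)\le\gamma(0)$ satisfies
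$$
\|K\|_\infty\le\kappa:=\big(1+\gamma(0)+\|\bar G_v\|_\infty\big)/\underline\sigma ,
$$
which proves regularity. Finally, if $B_iR=0$ and $D_i^yR=I$, then the $i$-th block column of $\bar G_y(z)$ multiplied by $R$ equals $\pi_iI$. ∎

*Proof of Lemma 2.4.* Write $G:=\mathrm{col}(G_v,G_y)=\sum_{k\ge0}G^{(k)}$, where $(G^{(k)}d)(t)$ is the contribution of $d(t-k)$ to the output at time $t$. For $k\ge1$, this contribution is a free response of the plant starting from $B_{\theta(t-k)}d(t-k)$. By conditioning and mean square stability, $\|G^{(k)}\|$ decays exponentially. Let $c_1$ be the maximum of $\sum_kk\|G^{(k)}\|$ over $\theta(0)$. Then $G^r:=\sum_kr^kG^{(k)}$ satisfies $\|G-G^r\|\le c_1(1-r)$.

We decompose $T:=G_v-KG_y=\sum_kT^{(k)}$ in the same way. On the complexification of $\ell_2$, the operator $\sum_ke^{\mathrm ik\phi}T^{(k)}$ is unitarily equivalent to $T$ through multiplication by $e^{\mathrm it\phi}$. Averaging over $\phi$ with the Poisson kernel shows that
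$$
\sum_kr^kT^{(k)}=G_v^r-K^rG_y^r
$$
has norm at most $\gamma(K)$. Since $\|K^r\|_\infty\le\|K\|_\infty$, the claim follows from
$$
G_v-K^rG_y=(G_v^r-K^rG_y^r)+(G_v-G_v^r)-K^r(G_y-G_y^r).\qquad∎
$$

*Proof of Lemma 2.5.* By scaling the matrices $L_i$ from Section 2.1 and then taking $c_2$ large, we can achieve
$$
(PL)_i[A_ix+B_id]-L_i[x]+2|y_0|^2-c_2|d|^2<0
$$
for all $i$ and all $(x,d)\ne0$, where $y_0:=C_i^yx+D_i^yd$. For $\chi=\mathrm{col}(x,y_{-1},\dots,y_{-\nu})$, define
$$
S_i(\chi):=(\nu+1)L_i[x]+2\sum_{l=1}^\nu(\nu+1-l)|y_{-l}|^2 .
$$
The second summand contributes $2\nu|y_0|^2-2\sum_{l=1}^\nu|y_{-l}|^2$ to $\nabla_iS$. Therefore, $\nabla_iS(s)+|\mathcal Y_is|^2-c_2(\nu+1)|d|^2$ is at most
$$
(\nu+1)\Big((PL)_i[A_ix+B_id]-L_i[x]+2|y_0|^2-c_2|d|^2\Big)-\sum_{l=1}^\nu|y_{-l}|^2 ,
$$
which is negative for $s\ne0$. ∎
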